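\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\dimH}{{\rm dim}_H}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title[A phase transition for self-affine sets with holes]{A phase transition for the dimension of self-affine sets with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X\subseteq\T^2$ be a Bedford-McMullen set, and let $f(r)$ be the Hausdorff dimension of the set of points of $X$ whose orbits under the associated toral endomorphism miss the Euclidean ball $B_r(z)$. For expanding maps of the circle the corresponding function is a devil's staircase. We show that in the plane this behaviour stops exactly at dimension one: for almost every centre $z$ the function $\max\{f,1\}$ is absolutely continuous, while $\min\{f,1\}$ is singular. At almost every radius with $f(r)>1$, the quantity $-f'(r)\log n$, where $n$ is the larger expansion factor, equals the flux of a measure of maximal dimension through the boundary of the hole. Similar results hold for the escape rate. The hole is not assumed to be small or Markov, and the survivor set is not assumed to be mixing.
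\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given a continuous self-map $T$ of a compact metric space $X$ and an open set $U$, called the hole, one can form the survivor set
\begin{equation*}X_U=\{x\in X\,:\,T^k(x)\notin U\text{ for every }k\geq0\}.\end{equation*}
This paper is about the way in which the dimension of $X_U$ decreases as the hole grows.

For expanding maps of the circle the answer is classical. Urba\'nski \cite{Urb86,Urb87} showed that $\dimH(X_U)$, as a function of the length of an interval $U$, is a devil's staircase: it is continuous, yet locally constant almost everywhere. Its local H\"older exponents were found by Carminati and Tiozzo \cite{CarTio17}. For escape rates in hyperbolic systems, Demers and Wright \cite{DemWri12} proved H\"older continuity for small holes, and found staircases again for a class of holes in Anosov systems.

A staircase cannot be recovered from its derivative, and exact formulae have mostly been sought in the limit where the hole shrinks to a point. Hensley \cite{Hen92} did this for the Gauss map. Bunimovich and Yurchenko \cite{BunYur11} and Keller and Liverani \cite{KelLiv09} did it for escape rates, and Ferguson and Pollicott \cite{FerPol12} and Pollicott and Urba\'nski \cite{PolUrb17} for the dimension in conformal systems.

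Ferguson, Jordan and Rams \cite{FJR15} treated the following non-conformal setting, which is also ours. Take integers $2\leq m\leq n$ and a non-empty digit set $D\subseteq\{0,\ldots,n-1\}\times\{0,\ldots,m-1\}$. The associated Bedford-McMullen set is
\begin{equation*}X=\Pi(D^{\mathbb N})\subseteq\T^2,\qquad \Pi\big((x_k,y_k)_{k\geq0}\big)=\Big(\sum_{k\geq 0}\frac{x_k}{n^{k+1}},\sum_{k\geq0}\frac{y_k}{m^{k+1}}\Big).\end{equation*}
It is invariant under $T(x,y)=(nx,my)\bmod 1$. We allow $m=n$, and we allow $X=\T^2$. Put $\eta=\log m/\log n$ and let $D_j$ be the set of digits in row $j$. By \cite{Bed84,McM84},
\begin{equation}\label{eq:mcm}\dimH(X)=\log_m\sum_{j}(\#D_j)^\eta.\end{equation}
Let $d$ be the Euclidean metric on $\T^2$ and $B_r(z)$ the open ball, and write
\begin{equation*}f_z(r)=\dimH(X_{B_r(z)}),\qquad 0\leq r\leq1.\end{equation*}
This function decreases from $\dimH(X)$ to $0$. It is shown in \cite{FJR15} that if some row contains two digits then, for typical $z\in X$,
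\begin{equation}\label{eq:fjr}f_z(\epsilon)=\dimH(X)-(1+o(1))\frac{\mu_{\rm dim}(B_\epsilon(z))}{\log n}\qquad\text{as }\epsilon\to0,\end{equation}
where $\mu_{\rm dim}$ is the measure of maximal dimension. For generic self-affine sets and for moving holes see \cite{KoiRam19} and \cite{KMS26}.

We study $f_z$ on its whole domain. Our first result is that it is not a staircase once $\dimH(X)>1$, and that it changes character exactly where it crosses the value one.

\begin{thm}\label{thm:ac}Let $X$ be a Bedford-McMullen set.
\begin{enumerate}
\item For Lebesgue almost every $z\in\T^2$ the function $\max\{f_z,1\}$ is absolutely continuous on $[0,1]$.
\item For every $z\in\T^2$, almost every $r$ with $f_z(r)<1$ has a neighbourhood on which the set $X_{B_r(z)}$ does not change.
\end{enumerate}
In particular $\int_0^1|f_z'(r)|\,dr=\max\{\dimH(X)-1,0\}$ for almost every $z$.
\end{thm}

Part (2) is elementary, and the reason for it is the same as on the circle. It shows that the threshold in part (1) is sharp.

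Next we identify the derivative. If $\nu$ is a measure on $X_{B_r(z)}$, its \emph{flux} into the hole is
\begin{equation*}\Phi_{z,r}(\nu)=\lim_{t\downarrow0}\frac{\nu(B_{r+t}(z))}{t},\end{equation*}
provided that the limit exists and is finite.

\begin{thm}\label{thm:flux}For almost every $z$, and almost every $r$ with $f_z(r)>1$, there is an ergodic probability measure $\mu_r$ on $X_{B_r(z)}$ with $\dimH(\mu_r)=f_z(r)$ whose flux exists, and
\begin{equation*}f_z'(r)=-\frac{\Phi_{z,r}(\mu_r)}{\log n}.\end{equation*}
Consequently, for almost every $z$ and every $\epsilon$ with $f_z(\epsilon)>1$,
\begin{equation}\label{eq:integral}\dimH(X_{B_\epsilon(z)})=\dimH(X)-\frac1{\log n}\int_0^\epsilon\Phi_{z,r}(\mu_r)\,dr.\end{equation}
\end{thm}

Thus the asymptotic formula (\ref{eq:fjr}) has an exact counterpart for holes of any size, valid for as long as the dimension stays above one.

The same proof applies to the escape rate of the measure of maximal entropy $\mu_{\max}$ of $X$, that is, to
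\begin{equation*}e_z(r)=-\limsup_{k\to\infty}\frac1k\log\mu_{\max}\{x\,:\,T^i(x)\notin B_r(z)\text{ for }0\leq i<k\}.\end{equation*}

\begin{thm}\label{thm:escape}For almost every $z$ the function $\min\{e_z,\log(\#D/n)\}$ is absolutely continuous. For almost every $r$ with $e_z(r)<\log(\#D/n)$, the derivative $e_z'(r)$ is the flux of an ergodic measure of maximal entropy on $X_{B_r(z)}$.
\end{thm}

Away from the threshold the set of exceptional centres is smaller.

\begin{thm}\label{thm:centres}Let $1\leq s<2$. Replace the threshold $1$ by $s$ in Theorems \ref{thm:ac}(1) and \ref{thm:flux}, and replace $\#D/n$ by $\#D/n^s$ in Theorem \ref{thm:escape}. Then these statements hold for all $z$ outside a set of zero $(3-s)$-dimensional Hausdorff measure.
\end{thm}

For instance, if $\dimH(X)>3/2$ and $3-\dimH(X)<s<\dimH(X)$, then Theorem \ref{thm:centres} covers $\mu_{\rm dim}$-almost every centre. We do not know whether exceptional centres exist. The shape of the hole does matter. If $D$ misses a row and a column, then the distances from $z$ to the points of $X$ in the supremum norm form a compact null set. So for square holes the dimension is locally constant almost everywhere, whatever its value.

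We now outline the proof. The loss of dimension between the radii $r$ and $r+t$ is governed by the mass that the surviving orbits give to an annulus of width $t$. For one fixed measure of dimension greater than one, and a typical circle, this mass is asymptotically linear in $t$. This is the principle behind the projection and distance theorems of Marstrand \cite{Mar54}, Falconer \cite{Fal85} and Peres and Schlag \cite{PerSch00}. The difficulty here is that the measure is created by the very circle on which it is tested. Parameter-dependent measures were studied in \cite{BSSS22}, but in our problem even the symbolic support moves with the parameter, and we do not have a spectral gap. We show instead that, at scale $m^{-k}$ and up to summable errors, all the relevant measures are positive combinations of model measures from one list. This list does not depend on the hole, and it is short enough for the $L^2$ method to be applied to all of its members at once.

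Our decomposition of orbits at cuts is in the tradition of the Markov extensions of Hofbauer \cite{Hof79} and Buzzi \cite{Buz05}. The counting in Lemmas \ref{lem:loops} and \ref{lem:measure} adapts ideas of Bowen \cite{Bow74} and of Climenhaga and Thompson \cite{CliTho12}.

Section \ref{sec:prelim} describes the survivor set for a fixed hole. Section \ref{sec:approx} contains the main estimate, which compares annuli of different widths. Theorem \ref{thm:ac} is deduced in section \ref{sec:ac}, and the other three theorems in section \ref{sec:flux}.

\section{Preliminaries}\label{sec:prelim}

Throughout we fix $s\in[1,2)$ and an exponent $q\in\{\eta,1\}$. The choice $q=\eta$ gives the results on dimension, and $q=1$ those on the escape rate. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{A symbolic model for the survivor set}

A word $w\in D^l$ consists of $l$ \emph{column digits} and a \emph{row word} $\pi w\in\{0,\ldots,m-1\}^l$. It determines a closed $n^{-l}\times m^{-l}$ rectangle $[w]$, of diameter at most $2m^{-l}$, whose lower left corner we call $\xi(w)$. For a set $E$ of words, $E(v)$ denotes the number of $w\in E$ with $\pi w=v$. If the words of $E$ have a common length, the \emph{size} of $E$ is
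\begin{equation*}\|E\|=\sum_vE(v)^q.\end{equation*}
Size is monotone, subadditive, and multiplicative under concatenation. By concavity, a disjoint union of $j$ sets of size at least $x$ has size at least $j^qx$.

A \emph{language} $\cG$ is a set of words closed under taking subwords, and $\cG_l$ is the set of its words of length $l$. Its \emph{growth rate} is $\lim_l\|\cG_l\|^{1/l}=\inf_l\|\cG_l\|^{1/l}$. It is of \emph{finite type} if it is defined by forbidding finitely many subwords. Given any language, forbid only those of its missing words which have length at most $j$. This gives larger languages of finite type, whose growth rates converge to the original one as $j\to\infty$. The same is true with any positive exponent in place of $q$.

Let $\cL=\cL(z,r)$ consist of the words having no subword $w$ with $[w]\subseteq B_r(z)$. Let $\lambda=\lambda(z,r)$ be its growth rate.

\begin{lemma}\label{lem:lambda}The function $r\mapsto\lambda(z,r)$ is non-increasing and left continuous. If $q=\eta$ then $f_z(r)\leq\max\{\log_m\lambda,0\}$. If $q=1$ then $e_z(r)\geq\log(\#D/\lambda)$.
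\end{lemma}

\begin{proof}Monotonicity is clear. The rectangles are compact, so for fixed $l$ we have $\cL_l(z,r')=\cL_l(z,r)$ when $r'<r$ is close to $r$. Since $\lambda$ is an infimum over $l$, this gives left continuity. The survivor set lies in the Bedford-McMullen set with bases $n^l,m^l$ and digit set $\cL_l$, so (\ref{eq:mcm}) bounds $f_z$. Finally, the points which survive $l$ steps have $\mu_{\max}$-measure at most $\#\cL_l/(\#D)^l$.
\end{proof}

For the rest of this section we fix $(z,r)$ with
\begin{equation}\label{eq:super}\lambda(z,r)>n^{qs}.\end{equation}
In particular $\lambda>m$.

\subsection{Words close to the boundary of the hole}

We shall use the following fact repeatedly. If $P$ is a real quadratic polynomial with leading coefficient at least $3/4$, then $\{|P|\leq\epsilon\}$ is covered by two intervals of length $O(\sqrt\epsilon)$. On a horizontal circle, $d(\cdot,z)^2$ is the minimum of three monic quadratics. Hence, uniformly in $y,z$ and $t$,
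\begin{equation}\label{eq:pin}\{x\,:\,|d((x,y),z)-t|\leq\epsilon\}\text{ is covered by $O(1)$ intervals of length }\sqrt\epsilon.\end{equation}

A word $w$ of length $l$ \emph{grazes} the radius $t$ if $|d(\xi(w),z)-t|\leq5m^{-l}$. Let $R$ be an integer, to be fixed in the next lemma. A word is \emph{tangled} for a sequence of radii $(t_j)$ if at least a quarter of it is covered by disjoint subwords of length at least $R$, where a subword beginning at position $j$ is required to graze $t_j$.

\begin{lemma}\label{lem:tangled}There are a language $\cL'\supseteq\cL$ of finite type, an integer $R$, a constant $c_0>0$ and a function $Q$ on row words, depending only on $\cL'$ and $R$, such that
\begin{equation*}\sum_{|v|=l}Q(v)^q\leq Ce^{-c_0l}\lambda^l\end{equation*}
and, for any sequence of radii, at most $Q(v)$ tangled words of $\cL'$ have row word $v$.
\end{lemma}

\begin{proof}Choose $\lambda_1>\lambda$ with $\lambda_1(m/\lambda_1)^{\eta/10}<\lambda$, and then $\cL'$ with $\|\cL'_l\|\leq C_1\lambda_1^l$. Consider a word of length $l'$ with a given row word which grazes a given radius. By (\ref{eq:pin}) there are at most $C_2=C_2(m,n)$ possibilities for its first $\lfloor\eta l'/2\rfloor$ column digits. Call this block of positions pinned.

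Fix the positions of the grazing subwords in a tangled word of length $l$. There are at most $l/R$ pinned blocks, and for large $R$ their total length is at least $\eta l/10$. The number of such words with row word $v$ is at most $C_2^{l/R}\prod\cL'(v')$, where $v'$ runs over the parts of $v$ left after removing the pinned blocks. Let $Q(v)$ be the sum of these bounds over all choices of positions. There are at most $e^{\epsilon_Rl}$ choices, where $\epsilon_R\to0$ as $R\to\infty$. Therefore
\begin{equation*}\sum_{|v|=l}Q(v)^q\leq C_1e^{\epsilon_Rl}(C_1C_2)^{l/R}\lambda_1^l(m/\lambda_1)^{\eta l/10},\end{equation*}
and it suffices to take $R$ large.
\end{proof}

We fix this $R$, and an integer $K$ with $c_0K\geq3\log m$.

\subsection{Paths and loops}

Let $(r_j)$ be a sequence of radii. We say that a word $w=w_p\cdots w_{p'+R-1}$ lies on $[p,p']$ and has \emph{duration} $p'-p$. Put
\begin{equation*}d_j(w)={\rm dist}\big(z,[w_j\cdots w_{p'+R-1}]\big).\end{equation*}
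We call $w$ a \emph{path} if $d_j(w)>r_j$ for $p\leq j<p'$. The \emph{state} of $w$ at time $t\in[p,p']$ is $w_t\cdots w_{t+R-1}$, and $t$ is a \emph{cut} if $w_p\cdots w_{t+R-1}$ is a path.

A final segment of a path is a path. A path ending in some state may be joined to any path beginning in that state, with an overlap of $R$ letters. The result is a path with a cut at the junction, and sizes multiply under this operation. The part of a word between consecutive cuts is an \emph{atom}, and the part after the last cut is its \emph{tail}.

Suppose that $w$ is a path, or that $w\in\cL$ and all $r_j$ equal $r$. If $t$ is not a cut, then for some $j<t$ the rectangle $[w_j\cdots w_{t+R-1}]$ contains both points at distance $\leq r_j$ and points at distance $\geq r_j$ from $z$. We call this subword a \emph{bridge} over $t$. It grazes $r_j$, and there is no cut in $(j,t]$. Any finite family of intervals has a disjoint subfamily covering half of its union. Hence a subword which is a union of bridges is tangled. So are atoms of duration at least two and tails of positive duration.

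In the rest of this section all $r_j$ equal $r$. A \emph{loop} at a state $b$ is a path from $b$ to $b$. Loops can be joined indefinitely, and those of positive duration therefore lie in $\cL$. It follows that for every state and every radius
\begin{equation}\label{eq:loops}\|\{\text{loops at $b$ of duration }N\}\|\leq\lambda^N.\end{equation}

\begin{lemma}\label{lem:loops}There is a state $a$ with the following properties. Let $\cW_N=\cW_N(r)$ be the set of loops at $a$ of duration $N$, and let $\cF=\cF(r)$ be the language of subwords of paths ending in $a$.
\begin{enumerate}
\item $\cF\subseteq\cL$ and $\lambda^l\leq\|\cF_l\|\leq C\lambda^l$.
\item Let $l$ be large and let $E\subseteq\cF_l$ have size at least $\lambda^l/6$. Then there is a set of loops at $a$, of a common duration and of size at least $c\lambda^l$, each obtained from a word of $E$ by deleting and adding at most $C$ letters at each end.
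\item Every interval of length $C$ in $[0,\infty)$ contains an $N$ with $\|\cW_N\|\geq c\lambda^N$.
\item $f_z(r)=\log_m\lambda$ if $q=\eta$, and $e_z(r)=\log(\#D/\lambda)$ if $q=1$.
\end{enumerate}
\end{lemma}

\begin{proof}Call a family of words thin if its members of length $l$ have size $O(e^{-cl}\lambda^l)$ for some $c>0$. Joining a bounded number of thin families gives a thin family. The atoms and tails in $\cL$ are thin by Lemma \ref{lem:tangled}. Call a state dominant if its loops are not thin.

Given a word of $\cL$, go from its first cut to the last cut with the same state, then cross one atom, and repeat. This writes the word as a join of at most $(\#D)^R$ loops, at most as many atoms, and a tail. Thus the words of $\cL$ in which no cut other than the first and the last has a dominant state form a thin family. Since $\cL$ is not thin, there are dominant states.

Write $b\to b'$ if there is a path from $b$ to $b'$. This is a preorder on a finite set. So we can choose a dominant state $a$ such that every dominant $b$ with $b\to a$ also satisfies $a\to b$. A path ending in $a$ can be continued by loops, so $\cF\subseteq\cL$. As $a$ is dominant, the growth rate of $\cF$ is $\lambda$, and hence $\|\cF_l\|\geq\lambda^l$.

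Every state $b$ of a word in $\cF$ satisfies $b\to a$. Outside a thin family, such a word has a first and a last cut with a dominant state, and we split it at these two cuts. The two outer parts belong to thin families. The inner part becomes a loop at $a$ when we attach a fixed connecting path at each end. By (\ref{eq:loops}), the inner parts of duration $j$ therefore have size at most $C\lambda^j$. Summing over the lengths of the outer parts proves (1).

The same sum shows that, for large $l$, the outer parts have bounded length outside a subset of $\cF_l$ of size at most $\lambda^l/12$. Hence $E$ has a subset of size at least $c\lambda^l$ on which the outer parts are constant. Replacing them by connecting paths proves (2). Taking $E=\cF_l$ gives (3).

Finally, delete the last $R$ letters of each word in $\cW_N$. This gives a digit set of the same size for the bases $n^N,m^N$, and its Bedford-McMullen set lies in $X_{B_r(z)}$. Also, the points of $[w]$ survive $N$ steps if $w\in\cW_N$. Now (4) follows from (3), (\ref{eq:mcm}) and Lemma \ref{lem:lambda}.
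\end{proof}

We call a duration $N$ as in (3) \emph{good for $r$}.

\subsection{The invariant measure}

Let $Y\subseteq D^{\mathbb N}$ be the subshift whose language is $\cF$. Then $\Pi(Y)\subseteq X_{B_r(z)}$. For a locally constant $\varphi$ on $D^{\mathbb N}$ and $w\in D^l$, let $S\varphi(w)$ be the maximum of the $l$-th Birkhoff sum of $\varphi$ over sequences beginning with $w$. We use two published results. The first is the weighted variational principle \cite{Fen11,Tsu23}: for $0<u\leq1$,
\begin{equation}\label{eq:vp}\begin{split}P(u,\varphi)&:=\lim_{l\to\infty}\frac1l\log\sum_v\Big(\sum_{w\in\cF_l,\ \pi w=v}e^{S\varphi(w)}\Big)^u\\&\phantom{:}=\max_\nu\Big\{uh(\nu)+(1-u)h(\pi_*\nu)+u\int\varphi\,d\nu\Big\},\end{split}\end{equation}
where $\nu$ runs over the invariant probability measures on $Y$ and $h$ denotes entropy. The second is the formula of Kenyon and Peres \cite{KenPer96}: if $\nu$ is ergodic then $\Pi_*\nu$ has local dimension
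\begin{equation}\label{eq:kp}\frac{\eta h(\nu)+(1-\eta)h(\pi_*\nu)}{\log m}\end{equation}
almost everywhere.

\begin{lemma}\label{lem:measure}For $(u,\varphi)=(q,0)$ the maximum in (\ref{eq:vp}) is attained by a unique measure $\nu_r$, which is ergodic. For locally constant $\varphi$ and $\epsilon>0$,
\begin{equation}\label{eq:ld}\Big\|\Big\{w\in\cF_l\,:\,\Big|\frac{S\varphi(w)}l-\int\varphi\,d\nu_r\Big|>\epsilon\Big\}\Big\|=o(\lambda^l).\end{equation}
If $q<1$ then $u\mapsto P(u,0)$ is differentiable at $q$.
\end{lemma}

\begin{proof}Let $qp_-\leq qp_+$ be the one-sided derivatives at $0$ of the convex function $t\mapsto P(q,t\varphi)$. We refer to $S\varphi(w)/l$ as the average of $w$. By Chernoff's argument, the words of $\cF_l$ with average outside $[p_--\epsilon,p_++\epsilon]$ have size $o(\lambda^l)$.

We claim that the words with average within $\epsilon$ of $p_+$ have size at least $\lambda^l/6$ for large $l$. Fix a large $t$ and consider the sum in (\ref{eq:vp}) for $u=q$ and the potential $t\varphi/l$. By submultiplicativity and convexity it is at least $e^{lP(q,t\varphi/l)}\geq\lambda^le^{qtp_+}$. The words with average below $p_+-\epsilon$ contribute at most $C\lambda^le^{qt(p_+-\epsilon)}$, by Lemma \ref{lem:loops}(1). Those with average above $p_++1/t$ contribute $o(\lambda^l)$. So the remaining words contribute at least $\frac12\lambda^le^{qtp_+}$, and their size is at least $\lambda^l/2e$. This proves the claim, and the same argument applies to $p_-$.

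Suppose that $p_-<p_+$, fix a large integer $j$, and take $\epsilon$ small. Convert words of the two kinds into loops by Lemma \ref{lem:loops}(2), and join them in $j$ different proportions. For large $l$ we obtain $j$ sets of loops at $a$. Each has size at least $c\lambda^l$ and a duration within $C$ of $l$, where $c$ and $C$ do not depend on $j$. The sets are disjoint because their averages differ. At least $j/(2C+1)$ of them have the same duration, and their union has size at least $(j/(2C+1))^qc\lambda^l$. For large $j$ this contradicts (\ref{eq:loops}).

Thus $p_-=p_+$. If $\nu$ is a maximising measure, then $q\int\varphi\,d\nu$ is a subgradient at $0$, and so $\int\varphi\,d\nu=p_+$. This proves uniqueness and (\ref{eq:ld}). Ergodicity follows because entropy is affine.

Finally let $q<1$, and let $\nu^u$ be a maximising measure for $(u,0)$. Both entropies in (\ref{eq:vp}) are upper semicontinuous, so $\nu^u\to\nu_r$ as $u\to q$. A combination of the two entropies with positive coefficients converges to its value at $\nu_r$, and hence so does each of them. Since $h(\nu^u)-h(\pi_*\nu^u)$ is a subgradient of $P(\cdot,0)$ at $u$, differentiability follows.
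\end{proof}

Put $\mu_r=\Pi_*\nu_r$. If $q=\eta$, its dimension is $\log_m\lambda=f_z(r)$ by (\ref{eq:kp}). If $q=1$, it has entropy $\log\lambda$, since $\Pi$ is finite-to-one. It is then a measure of maximal entropy on $X_{B_r(z)}$, of dimension at least $\log_n\lambda$. In both cases its dimension exceeds one, so $\mu_r$ gives no mass to circles.

We next replace $\cF$ by a language of finite type in which most words are spread out in the plane. By (\ref{eq:super}) we can fix $\gamma>0$ with $\lambda^{\eta/q}\geq m^se^{10\gamma}$. Then $\lambda\geq me^{10\gamma}$. Since $\lambda\leq mn^q$, we also have $10\gamma\leq\log m$.

Given a language $\cG$ and a number $\bar\lambda$, split a row word $v$ of length $k$ as $v'v''$ with $|v'|=\lfloor\eta k\rfloor$. Call $v$ \emph{heavy} if $\cG(v')>0$ and
\begin{equation*}\bar\lambda^{-k}\cG(v')^{q-1}\cG(v'')^q>m^{-sk}e^{-9\gamma k}.\end{equation*}

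\begin{lemma}\label{lem:ref}There are $0<\beta\leq\gamma^2/(3\log n)$, a number $\bar\lambda>\lambda$ with $(\bar\lambda/\lambda)^{3K}\leq e^{q\beta/2}$, and a language $\cG\supseteq\cF$ of finite type such that
\begin{equation*}\|\cG_l\|\leq C\bar\lambda^l,\qquad\sum_{|v|=k,\ v\text{ heavy}}\cG(v')^q\cG(v'')^q\leq Ce^{-\beta k}\bar\lambda^k.\end{equation*}
\end{lemma}

\begin{proof}Suppose that $q=1$, and make any choice for which the first bound holds. Then $\bar\lambda^{-k}\cG(v'')\leq C\bar\lambda^{-\eta k}\leq Cm^{-sk}e^{-10\gamma k}$, so there are no heavy words for large $k$.

Now let $q=\eta<1$. Put $u_1=\eta-t(1-\eta)$ and $u_2=\eta+t\eta$. By Lemma \ref{lem:measure} there is a small $t>0$ with
\begin{equation*}\eta P(u_1,0)+(1-\eta)P(u_2,0)<\log\lambda+t\gamma/2.\end{equation*}
Take $\beta\leq t\gamma/2$, and then $\bar\lambda$. Choose $\cG$ so close to $\cF$ that its growth rate is less than $\bar\lambda$, and that the displayed inequality also holds for $\cG$. A heavy word satisfies $\cG(v')^{\eta-1}\cG(v'')^\eta>e^{\gamma k}$. So the sum over heavy words is at most
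\begin{equation*}e^{-t\gamma k}\sum_v\cG(v')^{u_1}\cG(v'')^{u_2}\leq Ce^{-t\gamma k/2}\lambda^k.\qedhere\end{equation*}
\end{proof}

The objects $\cL',R,c_0,K,a,\gamma,\beta,\bar\lambda,\cG$, together with the constants in Lemmas \ref{lem:tangled}, \ref{lem:loops} and \ref{lem:ref}, will be called the \emph{data} of $(z,r)$. All the numbers may be taken rational, so there are only countably many possible data. We shall not need the data to be locally constant in $(z,r)$. Note that $\beta\leq\gamma$.

\subsection{Circular averages}

Let $\sigma_u$ be arc length on $\{x\in\T^2:d(x,0)=u\}$, with $\sigma_u=0$ for $u\leq0$.

\begin{lemma}\label{lem:circle}For $g\in L^2(\T^2)$ we have $\|g*\sigma_u-g*\sigma_{u'}\|_2\leq C|u-u'|^{1/2}\|g\|_2$.
\end{lemma}

\begin{proof}We may assume that $u,u'\in[0,1]$. For $\mathbf j\in\mathbb Z^2$,
\begin{equation*}\widehat{\sigma_u}(\mathbf j)=u\int_{\Omega_u}e^{-2\pi iu\,\mathbf j\cdot(\cos\vartheta,\sin\vartheta)}\,d\vartheta,\end{equation*}
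where $\Omega_u$ is the set of angles with $u(\cos\vartheta,\sin\vartheta)\in[-\frac12,\frac12]^2$. It consists of at most four arcs, and $|\Omega_u\triangle\Omega_{u'}|\leq C|u-u'|^{1/2}$. So it is enough to treat the same expression $\psi(u)$ with a fixed arc in place of $\Omega_u$. For $\mathbf j\neq0$, van der Corput's lemma \cite[Chapter VIII]{Ste93} gives $|\psi|\leq C|\mathbf j|^{-1/2}$ and $|\psi'|\leq C|\mathbf j|^{1/2}$. Hence $|\psi(u)-\psi(u')|\leq C|u-u'|^{1/2}$, which is also clear for $\mathbf j=0$. Now apply Parseval's identity.
\end{proof}

\section{Approximation arguments}\label{sec:approx}

Fix one choice of data. For a centre $z$, let $J\subseteq[0,1]$ be the set of radii satisfying (\ref{eq:super}) for which these data are valid. Write $\delta_k=m^{-k}$.

Let $r\in J$ and $\lambda=\lambda(z,r)$, and take radii $r_j\geq r$ for $0\leq j<N$. In this section a \emph{loop} means a path on $[0,N]$ from $a$ to $a$ for these radii. Every loop belongs to $\cW_N(r)$. Let $Z(v)$ be the number of loops with row word $v$, and define a measure on loops by
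\begin{equation*}\mu(w)=\lambda^{-N}Z(\pi w)^{q-1}.\end{equation*}
Any set $E$ of loops satisfies $\mu(E)\leq\lambda^{-N}\|E\|\leq1$. So by Lemma \ref{lem:loops}(1), for $E\subseteq D^l$,
\begin{equation}\label{eq:crude}\mu\{\text{loops with a word of $E$ at a given position}\}\leq C\lambda^{-l}\|E\|.\end{equation}

A \emph{configuration of level $k$} consists of $r$, $N$ and $(r_j)$ as above and a time $i$, such that
\begin{equation*}r\leq r_j\leq r+\delta_k,\qquad r_i=r,\qquad 4Kk\leq i\leq N-4Kk.\end{equation*}
For a configuration put $M(t)=\mu\{d_i\leq r+t\}$. Call a loop \emph{hitting} if $d_i\leq r+\delta_k$, and let $x(v)$ be the proportion of hitting loops among those with row word $v$. A \emph{$k$-interval} is an interval $[j\delta_k,(j+1)\delta_k)$ with $j\in\mathbb Z$.

\begin{prop}\label{prop:main}For all $z$ outside a set of zero $(3-s)$-dimensional Hausdorff measure there are functions $\Gamma_k\geq0$, constant on $k$-intervals and with $\sum_{k\geq1}\int\Gamma_k<\infty$, such that for every configuration of level $k$ and all $t,t'\in[\delta_{k+1},\delta_k]$,
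\begin{gather}\frac{M(t)}t\leq(1+Ck^{-2})\frac{M(t')}{t'}+\Gamma_k(r),\label{eq:rec}\\
\lambda^{-N}\sum_vZ(v)^qx(v)^2\leq k^{-2}M(\delta_k)+\delta_k\Gamma_k(r).\label{eq:square}\end{gather}
\end{prop}

The proof occupies the rest of this section. We may assume that $k$ is large. A \emph{selection} is a choice, for some of the $k$-intervals, of one configuration of level $k$ with $r$ in that interval. A non-negative quantity depending on the configuration is \emph{negligible} if its sum over a selection is $O(k^{-2})$, uniformly in the selection. For example, $C\delta_k^2$ is negligible. Given a negligible quantity, $\delta_k^{-1}$ times its supremum over each $k$-interval is an admissible $\Gamma_k$. When we compare different configurations, we always measure times relative to $i$.

\subsection{Summing over radii}

Fix times $p\leq i<p'$, two states and a row word. For a configuration, let $\cP$ be the set of paths on $[p,p']$ with these end states and this row word. Let $\cP'$ be the subset on which $d_i\leq r+\delta_k$.

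\begin{lemma}\label{lem:nested}For any set $E$ of words, and with sums and maximum taken over the configurations of a selection which have $\cP\neq\emptyset$,
\begin{equation*}\sum\#(\cP'\cap E)\,(\#\cP)^{q-1}\leq C\max\#(\cP\cap E)^q,\qquad\sum\frac{\#\cP'}{\#\cP}\leq C(p'-p).\end{equation*}
\end{lemma}

\begin{proof}Treat the even and the odd $k$-intervals separately. Then the sets $\cP$ decrease as $r$ increases, and each $\cP'$ is disjoint from all later sets $\cP$. So the first sum is at most $\sum j^{q-1}$ over $j\leq\max\#(\cP\cap E)$. The second is at most $\sum j^{-1}$ over $j\leq n^{p'-p+R}$.
\end{proof}

Between two cuts of a loop, any member of $\cP$ can be replaced by any other. Suppose that, over a given row word, the parts before $p$ and after $p'$ can be chosen in $Z'$ and $Z''$ ways. Then $Z\geq Z'Z''\#\cP$. Summing over the row words of these two parts, we find that for $w\in\cP$
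\begin{equation}\label{eq:dom}\mu\{\text{loops with cuts at $p,p'$ and with $w$ between them}\}\leq C\lambda^{-(p'-p)}(\#\cP)^{q-1}.\end{equation}
If such a loop is hitting then $w\in\cP'$. Therefore, for a set $E$ of words on $[p,p']$ which does not depend on the configuration, Lemma \ref{lem:nested} gives
\begin{multline}\label{eq:sum}\sum_{\text{selection}}\mu\{\text{hitting loops with cuts at $p,p'$ and a word of $E$ between them}\}\\\leq C\|E\|\max\lambda^{-(p'-p)}.\end{multline}

The language $\cF(r)$ depends on $r$, but it does so monotonically. Let $\cF^+_l(r)$ be the largest of the sets $\cF_l(r')$, $r'\in J$, whose size lies in the same range $[2^j,2^{j+1})$ as that of $\cF_l(r)$. Then $\cF^+_l(r)$ contains $\cF_l(r)$ and has size at most $C\lambda^l$. It takes only $O(l)$ values as $r$ runs through $J$.

\subsection{Reduction to regular loops}

Put $L=\lfloor k^{1/3}\rfloor$ and $i'=i+2Kk$. A loop is \emph{regular} if it has a cut in $[i-L,i]$ and a cut in $[i',i'+L]$. Its \emph{type} is $\bp=(p,p',b,b')$, where $p$ is the first cut in the first interval, $p'$ is the last cut in the second, and $b,b'$ are the states at these times. Its part on $[p,p']$ is its \emph{middle}. There are $O(L^2)$ types.

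Call the range of positions $[i-L,i'+L+R)$ the \emph{window}, and $[i+R,i')$ the \emph{core}. For a row word $v$ on the window, let $A_\bp(v)$ be the number of paths on $[p,p']$ from $b$ to $b'$ whose row word agrees with $v$. Any such path may replace the middle of a loop of type $\bp$ without changing the type. Hence the number of regular loops with a given row word has the form
\begin{equation}\label{eq:product}Z_{\rm reg}=\sum_\bp c_\bp(o)A_\bp(v),\end{equation}
where $v$ is the part of the row word in the window and $o$ is the part outside the core. Here $c_\bp(o)$ counts the pairs of outer parts, consistent with $o$, which occur in loops of type $\bp$.

Let $Z_{\rm irr}=Z-Z_{\rm reg}$. Let $\mu'$ be the measure which gives mass $\lambda^{-N}Z_{\rm reg}^{q-1}$ to each regular loop, and none to the other loops. The proofs of (\ref{eq:dom}) and (\ref{eq:sum}) apply equally to $\mu'$ restricted to the loops of type $\bp$.

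\begin{lemma}\label{lem:regular}The total variation of $\mu-\mu'$ on the set of hitting loops is negligible.
\end{lemma}

\begin{proof}Call a loop long if it has an atom of duration greater than $Kk$ whose time interval contains $i$ or $i'$. By Lemmas \ref{lem:tangled} and \ref{lem:loops}(1), the long loops have size at most
\begin{equation}\label{eq:long}C\sum_{l>Kk}le^{-c_0l}\lambda^N\leq C\delta_k^2\lambda^N.\end{equation}

We first bound the mass of the irregular hitting loops which are not long. For such a loop let $p$ be the last cut $\leq i$ and $p'$ the first cut $\geq i'$, so that $p'-p\leq4Kk$. If $[i-L,i]$ contains no cut, consider bridges over the times in $[i-L,i-R]$. Otherwise consider bridges over the times in $[i',i'+L]$; these do not begin before $i'-Kk\geq i+k$. In both cases the union of the bridges is a subword of length at least $L$. It lies in the part of the loop on $[p,p']$ and is disjoint from $[i,i+k)$.

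Put $\varrho=d(\xi(w_i\cdots w_{i+k-1}),z)$. Then $|\varrho-r_j|\leq3\delta_k$ for all $j$. So every bridge of length at most $k$ grazes $\varrho$, and so does the prefix of length $k$ of a longer bridge. Taking either the union of the bridges or one such prefix, we obtain a subword of length at least $L$ which is disjoint from $[i,i+k)$ and tangled for the constant radius $\varrho$.

Fix $p,p'$ and the position of this subword; there are $k^{O(1)}$ choices. Let $E(r)$ be the set of words $w^1w^2w^3$ on $[p,p']$ such that $w^1,w^3\in\cF^+(r)$, and $w^2\in\cL'$ is in the given position and is tangled for $\varrho$. Since $\varrho$ is determined by $w^1$ or $w^3$, at most $\cF^+(v^1)Q(v^2)\cF^+(v^3)$ of these words have row word $v^1v^2v^3$. Hence $\|E(r)\|\leq Ce^{-c_0L}\lambda^{p'-p}$. The set $E(r)$ takes $k^{O(1)}$ values, and we apply (\ref{eq:sum}) to each value in turn. The total is at most $k^{O(1)}e^{-c_0L}$, so these loops have negligible mass.

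We turn to the regular loops. When $Z_{\rm reg}>0$,
\begin{equation*}0\leq Z_{\rm reg}^{q-1}-Z^{q-1}\leq Z_{\rm reg}^{q-1}\min\{1,Z_{\rm irr}/Z_{\rm reg}\}\leq Z_{\rm irr}^q/Z_{\rm reg}.\end{equation*}
So it remains to bound $\lambda^{-N}\sum Z_{\rm irr}^q\,y$, where the sum is over row words and $y$ is the proportion of hitting loops among the regular ones. We have $y\leq1$, so by (\ref{eq:long}) the long loops counted in $Z_{\rm irr}$ contribute at most $C\delta_k^2$.

Any other irregular loop has a tangled atom of length at least $L$ within the positions $[i-4Kk,i+4Kk)$. Fix the position of this atom. For a row word $v=v^1v^2v^3$ on $[i-4Kk,i+4Kk)$, with $v^2$ in the position of the atom, put $V(v)=\cF^+(v^1)Q(v^2)\cF^+(v^3)$. By (\ref{eq:product}) we have $y\leq\sum_\bp\#\cP'/\#\cP$, where $\cP$ is determined by $\bp$ and $v$. After summing over the remaining row digits, the contribution is at most
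\begin{equation*}C\lambda^{-8Kk}\sum_vV(v)^q\sum_\bp\frac{\#\cP'}{\#\cP}.\end{equation*}
The function $V$ takes $k^{O(1)}$ values as $r$ varies, and $\lambda^{-8Kk}\sum_vV(v)^q\leq Ce^{-c_0L}$. By the second part of Lemma \ref{lem:nested}, the sum over a selection is again at most $k^{O(1)}e^{-c_0L}$.
\end{proof}

\subsection{Model measures}

Put
\begin{equation*}\tau=k^{-2},\qquad\delta'=\tau\delta_k,\qquad\rho=e^{-\gamma k/3}.\end{equation*}
Then $2\delta_k\leq\rho$. Fix a net of $O(e^{\gamma k})$ points in $\T^2\times[0,1]$ such that every $(z,r)$ has a net point $(z^*,r^*)$ with $d(z,z^*)\leq\rho$ and $|r-r^*|\leq\rho$.

Write $A_\bp(v;z',r')$ for the number $A_\bp(v)$ computed with the centre $z'$ and the constant radius $r'$. A row word $v$ on the window is \emph{stable at $r$} if
\begin{equation*}A_\bp(v;z,r-2\rho)\leq(1+\tau)A_\bp(v;z,r+2\rho)\quad\text{for all }\bp.\end{equation*}
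Both $A_\bp(v)$ and $A_\bp(v;z^*,r^*)$ lie between $A_\bp(v;z,r+2\rho)$ and $A_\bp(v;z,r-2\rho)$.

Let $\hat A_\bp$ be $A_\bp(v;z^*,r^*)$ rounded down to a power of $1+\tau$, or $0$ if this number vanishes. The \emph{label} $\Lambda$ of $v$ consists of all the numbers $\hat A_\bp$ together with the digits of $v$ outside the core. The number of possible labels is at most
\begin{equation*}m^{2L+2R}(Ck/\tau)^{CL^2}=e^{o(k)}.\end{equation*}
If $v$ is stable at $r$, then $A_\bp(v)=(1+O(\tau))\hat A_\bp$ for every $\bp$.

Now fix a type $\bp$, and write $l=p'-p$. Since $l\leq3Kk$,
\begin{equation}\label{eq:loss}(\bar\lambda/\lambda)^l\leq e^{q\beta k/2}.\end{equation}
For a word $w\in\cG$ on $[p,p']$, put $\xi_j(w)=\xi(w_j\cdots w_{p'+R-1})$ and $\zeta(w)=d(\xi_i(w),z)$. Then $\zeta(w)$ differs by less than $\delta'$ from $d_i(w)$, and from the value of $d_i$ on any loop with middle $w$. Split $\pi w$ as $v^0v'v''v'''$ at the positions $i$, $i+\lfloor\eta k\rfloor$ and $i+k$, and set
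\begin{equation*}\tilde Z(\pi w)=\cG(v^0)\cG(v')\cG(v'')\cG(v'''),\qquad\bar\mu(w)=\bar\lambda^{-l}\tilde Z(\pi w)^{q-1}.\end{equation*}
We have $\sum\tilde Z^q\leq C\bar\lambda^l$, and $\bar\mu(E)\leq\bar\lambda^{-l}\|E\|$ for any set $E$ of such words.

We shall discard two sets of words $w\in\cG$ on $[p,p']$. They depend on $z$, but not on the configuration.
\begin{itemize}
\item[$E_1$:] $|d_j(w)-d_i(w)|\leq3\rho$ for some $j\in[p,p')$ with $j\neq i$.
\item[$E_2$:] $\zeta(w)$ is within $\rho$ of a radius at which some extension of $\pi w$ to the window is not stable.
\end{itemize}

\begin{lemma}\label{lem:double}$\|E_1\cup E_2\|\leq e^{-4\beta k}\bar\lambda^l$ for large $k$.
\end{lemma}

\begin{proof}Let $k'=\lfloor\gamma k/(6\log n)\rfloor\leq k$, so that $n^{-k'}\geq\sqrt\rho$. In each case below we find a block of $k'$ column digits which has only $e^{o(k)}$ possible values, once the row word and the other column digits are given.

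Consider $E_1$ with a fixed $j\leq i+k$. Then $d_j(w)$ and $d_i(w)$ are within $\rho$ of $d(\xi_j,z)$ and $d(\xi_i,z)$ respectively. Fix the row word and the column digits before $\max\{i,j\}$, and let $x$ be the first coordinate of $\xi_{\max\{i,j\}}$. The first coordinate of $\xi_{\min\{i,j\}}$ is a constant plus $n^{-|i-j|}x$. So the difference of the two squared distances is one of $O(1)$ quadratics in $x$ with leading coefficient $1-n^{-2|i-j|}\geq3/4$. This difference is $O(\rho)$, so the $k'$ column digits starting at $\max\{i,j\}$ have $O(1)$ possible values.

If $j>i+k$, then $d_j(w)$ does not depend on the $k'$ column digits starting at $i$. These digits have $O(1)$ possible values by (\ref{eq:pin}).

For $E_2$, note that $r'\mapsto A_{\bp'}(v;z,r')$ is monotone and takes integer values between $0$ and $e^{Ck}$. So the radii at which a given $v$ is not stable are covered by $O(L^2k/\tau)$ intervals of length $O(\rho)$. The row word $\pi w$ has at most $m^{2L}$ extensions to the window. By (\ref{eq:pin}), the $k'$ column digits starting at $i$ have $e^{o(k)}$ possible values.

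The parts of $w$ on either side of the block belong to $\cG$. Therefore
\begin{equation*}\|E_1\cup E_2\|\leq e^{o(k)}m^{k'}\bar\lambda^{l-k'}\leq e^{o(k)}e^{-10\gamma k'}\bar\lambda^l\leq e^{o(k)}e^{-5\beta k}\bar\lambda^l.\qedhere\end{equation*}
\end{proof}

Given a net point, a type $\bp$ and a label $\Lambda$, let $\cM$ be the set of words $w\in\cG$ on $[p,p']$, with end states $b,b'$, such that
\begin{enumerate}[(a)]
\item $\pi w$ extends to a row word on the window with label $\Lambda$;
\item ${\rm dist}(z^*,[w_j\cdots w_{p'+R-1}])>r^*$ for all $j\in[p,p')$ with $j\neq i$;
\item $v'v''$ is not heavy, and $\hat A_\bp\geq e^{-\beta k}\tilde Z(\pi w)$.
\end{enumerate}
The extension in (a) is unique, since $\Lambda$ records the digits outside the core. The \emph{model measure} $\nu_{\bp,\Lambda}$ is the measure on $\T^2$ obtained by placing the mass $\bar\lambda^{-l}\hat A_\bp^{q-1}$ at $\xi_i(w)$ for each $w\in\cM$. At level $k$ there are $e^{\gamma k+o(k)}$ model measures in all. \emph{This list depends only on the data, and not on $z$ or on the configuration.}

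By (c), the mass attached to $w$ is at most $e^{\beta k}\bar\mu(w)$. The row word $v'v''$ and the column digits above $v'$ determine the approximate square, with sides $n^{-\lfloor\eta k\rfloor}$ and $m^{-k}$, in which $\xi_i(w)$ lies. The words corresponding to one such square have $\bar\mu$-mass at most $C\bar\lambda^{-k}\cG(v')^{q-1}\cG(v'')^q$. Since $v'v''$ is not heavy and $\beta\leq\gamma$, every model measure $\nu$ satisfies
\begin{equation}\label{eq:frostman}\nu(\T^2)\leq Ce^{\gamma k},\qquad\nu(B_{\delta_k}(x))\leq C\delta_k^se^{-8\gamma k}\quad\text{for all }x\in\T^2.\end{equation}

For an interval $\Delta$, let $\mathcal A(\Delta)$ denote the annulus $\{x:d(x,z)\in\Delta\}$.

\begin{lemma}\label{lem:model}For each configuration there is a combination $\nu^*=\sum\kappa_{\bp,\Lambda}\nu_{\bp,\Lambda}$ of the model measures of its net point, with $0\leq\kappa_{\bp,\Lambda}\leq Ce^{\gamma k}$, such that for $t\in[\delta_{k+1},\delta_k]$,
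\begin{align*}M(t)&\leq(1+C\tau)\,\nu^*(\mathcal A[r-\delta',r+t+\delta'])+\mathcal E,\\
\nu^*(\mathcal A[r+\delta',r+t-\delta'])&\leq(1+C\tau)M(t)+\mathcal E,\end{align*}
where $\mathcal E$ is negligible. Moreover, (\ref{eq:square}) holds.
\end{lemma}

\begin{proof}By Lemma \ref{lem:regular} we may work with $\mu'$ in place of $\mu$. When $\hat A_\bp>0$, put
\begin{equation*}\kappa_{\bp,\Lambda}=\bar\lambda^l\hat A_\bp^{1-q}\lambda^{-N}\sum_oc_\bp(o)\Big(\sum_{\bp'}c_{\bp'}(o)\hat A_{\bp'}\Big)^{q-1},\end{equation*}
where $o$ runs over the row words outside the core which agree with $\Lambda$ and have $c_\bp(o)>0$. Otherwise put $\kappa_{\bp,\Lambda}=0$. Keeping only the term $\bp'=\bp$, we get
\begin{equation*}\kappa_{\bp,\Lambda}\leq\bar\lambda^l\lambda^{-N}\sum_oc_\bp(o)^q\leq C(\bar\lambda/\lambda)^l\leq Ce^{\beta k}.\end{equation*}
Suppose that $v$ is stable at $r$ and has label $\Lambda$, and that $w$ is one of the paths counted by $A_\bp(v)$. By (\ref{eq:product}), the loops of type $\bp$ with middle $w$ and with row word $v$ on the window have $\mu'$-mass
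\begin{equation}\label{eq:match}(1+O(\tau))\,\kappa_{\bp,\Lambda}\,\bar\lambda^{-l}\hat A_\bp^{q-1}.\end{equation}

For the first inequality, consider the regular hitting loops. Those whose middle lies in $E_1\cup E_2$, or has $v'v''$ heavy, have negligible mass. This follows from (\ref{eq:sum}), (\ref{eq:loss}) and Lemmas \ref{lem:double} and \ref{lem:ref}. For the others, the row word on the window is stable at $r$. If the second condition in (c) fails for such a loop, then $\#\cP=A_\bp(v)\leq4e^{-\beta k}\tilde Z$. By (\ref{eq:dom}) and Lemma \ref{lem:nested}, the mass of these loops, summed over a selection, is for each type at most
\begin{equation*}C\max\lambda^{-l}\sum\big(e^{-\beta k}\tilde Z\big)^q\leq Ce^{-q\beta k/2}.\end{equation*}
So they too are negligible. The middle $w$ of a remaining loop is a path outside $E_1$. Hence $d_j(w)>r+2\rho$ for $j\neq i$, and this implies (b). Thus $w\in\cM$, and (\ref{eq:match}) gives the first inequality.

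For the second inequality, consider $w\in\cM$ with $\zeta(w)\in[r+\delta',r+t-\delta']$. Summed over all labels, the mass which $w$ contributes to $\nu^*$ is at most $e^{2\beta k+o(k)}\bar\mu(w)$. A given $w$ has $\zeta(w)\in[r,r+\delta_k]$ for at most two configurations of a selection. So the words in $E_1\cup E_2$ are negligible, by Lemma \ref{lem:double}. Now let $w\notin E_1\cup E_2$. Then $r<d_i(w)\leq r+\delta_k$, and (b) gives $d_j(w)>r-2\rho$ for $j\neq i$. As $w\notin E_1$, this forces $d_j(w)>r+\delta_k\geq r_j$. So $w$ is a path. As $w\notin E_2$, its extended row word is stable at $r$. Every loop with middle $w$ has $d_i\leq r+t$, and (\ref{eq:match}) gives the second inequality.

Finally, write $x=x_1+x_2$, where $x_1$ accounts for the hitting loops which are regular and whose row word on the window is stable at $r$. Stability gives $\#\cP'\leq\tau\#\cP$ for every type, so $x_1\leq\tau$. Hence $x^2\leq\tau x+x_2$. We have just seen that the loops counted by $x_2$ have negligible $\mu$-mass, and (\ref{eq:square}) follows.
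\end{proof}

\subsection{Averaging over the centre}

We now complete the proof of Proposition \ref{prop:main}. Let $\chi$ be the indicator function of $B_{\delta'/2}(0)$, normalised to have integral one. For a model measure $\nu$, (\ref{eq:frostman}) gives
\begin{equation*}\|\nu*\chi\|_2^2\leq\|\nu*\chi\|_\infty\,\nu(\T^2)\leq C(\delta')^{-2}\delta_k^se^{-7\gamma k}.\end{equation*}
Consider pairs of non-degenerate intervals $\Delta,\Delta'\subseteq[-1,2]$, with endpoints in $\delta'\mathbb Z$, whose union has diameter at most $2\delta_k$. There are $k^{O(1)}\delta_k^{-1}$ such pairs. Define
\begin{equation*}\Psi(z)=\frac1{|\Delta|}\int_\Delta(\nu*\chi*\chi*\sigma_u)(z)\,du-\frac1{|\Delta'|}\int_{\Delta'}(\nu*\chi*\chi*\sigma_u)(z)\,du.\end{equation*}
The two integrals are the masses which $\nu*\chi*\chi$ gives to $\mathcal A(\Delta)$ and $\mathcal A(\Delta')$.

Let $\omega$ be a probability measure on $\T^2$ with $\omega(B_t(x))\leq Ct^{3-s}$ for all $x$ and $t$. Then $\omega*\chi\leq C(\delta')^{1-s}$, and so $\int|g*\chi|^2d\omega\leq C(\delta')^{1-s}\|g\|_2^2$ for every $g$. By Lemma \ref{lem:circle},
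\begin{equation*}\int\Psi^2\,d\omega\leq C(\delta')^{1-s}\,\delta_k\,\|\nu*\chi\|_2^2\leq C\tau^{-3}e^{-7\gamma k}.\end{equation*}
Let $\Theta_k=\delta_k\sum|\Psi|$, where the sum is over all model measures of level $k$ and all pairs of intervals. This is a continuous function which depends only on the data, and
\begin{equation*}\int\Theta_k\,d\omega\leq e^{\gamma k+o(k)}e^{-7\gamma k/2}.\end{equation*}
By the Borel-Cantelli lemma, the Borel set of those $z$ with $\Theta_k(z)>e^{-2\gamma k}$ for infinitely many $k$ is null for every such $\omega$. By Frostman's lemma it has zero $(3-s)$-dimensional Hausdorff measure. Take $z$ outside this set.

Given a configuration and $t,t'\in[\delta_{k+1},\delta_k]$, choose a pair with
\begin{equation*}\Delta\supseteq[r-2\delta',r+t+2\delta'],\qquad\Delta'\subseteq[r+2\delta',r+t'-2\delta'],\end{equation*}
and with $|\Delta|\leq t+6\delta'$ and $|\Delta'|\geq t'-6\delta'$. Convolution with $\chi*\chi$ moves mass by at most $\delta'$. So Lemma \ref{lem:model} gives
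\begin{equation*}M(t)\leq(1+C\tau)\frac t{t'}M(t')+C\mathcal E+Ce^{\gamma k}\delta_k\sum|\Psi(z)|,\end{equation*}
where we may let the sum run over all model measures and all pairs of intervals within $3\delta_k$ of $r$. Summed over a selection, the last term is at most $Ce^{\gamma k}\Theta_k(z)\leq Ce^{-\gamma k}$. Hence it is negligible, and (\ref{eq:rec}) follows.\qed

\section{Proof of Theorem \ref{thm:ac}}\label{sec:ac}

\subsection{The absolutely continuous part}

Call $z$ \emph{typical} if Proposition \ref{prop:main} holds at $z$ for each of the countably many data. The other centres form a set of zero $(3-s)$-dimensional Hausdorff measure. Fix a typical $z$ and write $\lambda(r)=\lambda(z,r)$.

Let $r\in J$ and $\delta_{k+1}<\delta\leq\delta_k$. Proposition \ref{prop:main} says nothing about the times $i\in[0,N)$ with $\min\{i,N-i\}<4Kk$, which we call \emph{extreme}. For these we have
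\begin{equation}\label{eq:ends}\sum_{i\text{ extreme}}\mu\{d_i\leq r+\delta\}\longrightarrow0\qquad\text{as }\delta\to0.\end{equation}
This holds uniformly in $N$ and in the radii $r_j\geq r$, which may even depend on $i$. Indeed, put $l=\min\{k,N-i\}$. If $d_i\leq r+\delta$, then the subword of length $l$ at position $i$ grazes $r$. So the $i$-th term is at most $Ce^{-c_0l}$, by Lemma \ref{lem:tangled} and (\ref{eq:crude}). There are $O(k)$ terms with $l=k$. For a fixed value of $N-i$ the term vanishes when $\delta$ is small, because $d_i$ then takes only finitely many values, all larger than $r$. Dominated convergence gives (\ref{eq:ends}).

\begin{prop}\label{prop:ac}For typical $z$ the function $g(r)=\log\max\{\lambda(r),n^{qs}\}$ is absolutely continuous on $[0,1]$.
\end{prop}

\begin{proof}Fix the data, and let $r\in J$ and $\delta_{k+1}<\delta\leq\delta_k$. Take all $r_j$ equal to $r$, and let $i$ be a time which is not extreme. This is a configuration of every level $j\leq k$. Iterating (\ref{eq:rec}) gives
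\begin{equation*}\mu\{d_i\leq r+\delta\}\leq C\delta\Big(1+\sum_{j\leq k}\Gamma_j(r)\Big)\leq\int_r^{r+\delta}\Gamma(u)\,du=:I,\end{equation*}
where $\Gamma(u)=C\big(1+\sum_j(\Gamma_j(u)+\Gamma_j(u-\delta_j))\big)$. The second inequality holds because, for $j\leq k$ and $u\in[r,r+\delta]$, either $u$ or $u-\delta_j$ lies in the same $j$-interval as $r$. The function $\Gamma$ is locally integrable and depends only on $z$ and the data.

Let $c$ be the constant in Lemma \ref{lem:loops}(3). For small $\delta$ we can choose $N$ good for $r$ with $c/8\leq NI\leq c/4$. Then $\mu$ has total mass at least $c$. By (\ref{eq:ends}), the loops outside $\cW_N(r+\delta)$ have mass at most $NI+o(1)\leq c/2$. So by (\ref{eq:loops}),
\begin{equation*}\lambda(r+\delta)^N\geq\|\cW_N(r+\delta)\|\geq\lambda(r)^N\mu(\cW_N(r+\delta))\geq\frac c2\lambda(r)^N.\end{equation*}
Thus, for every $r\in J$ and all sufficiently small $\delta>0$,
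\begin{equation}\label{eq:dini}g(r)-g(r+\delta)\leq\frac{\log(2/c)}N\leq C\int_r^{r+\delta}\Gamma(u)\,du.\end{equation}

The sets $J$ cover the radii satisfying (\ref{eq:super}), and $g$ is constant to the right of any other radius. So $g$ is right continuous, and by Lemma \ref{lem:lambda} it is continuous. Since $g$ is monotone, the Banach-Zarecki theorem reduces the proposition to showing that $g$ maps null sets to null sets.

It suffices to consider a null set $H\subseteq J$ on which (\ref{eq:dini}) holds for all $\delta$ less than a fixed $\epsilon>0$. Cover $H$ by an open set $O$ of measure less than $\epsilon$. For each component $O'$ of $O$, (\ref{eq:dini}) shows that $g(H\cap O')$ has diameter at most $C\int_{O'}\Gamma$. So $g(H)$ has outer measure at most $C\int_O\Gamma$, which can be made arbitrarily small.
\end{proof}

For $q=\eta$, Lemmas \ref{lem:lambda} and \ref{lem:loops}(4) give $\max\{f_z,s\}=g/\log m$. The case $s=1$ is Theorem \ref{thm:ac}(1).

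\subsection{The singular part}

Let $z$ be arbitrary and suppose that $f_z(r_0)<1$. The set $H=\{d(x,z):x\in X_{B_{r_0}(z)}\}$ is a Lipschitz image of a compact set of dimension less than one, so it is compact and null. Let $[r,r']\subseteq[r_0,1]$ be disjoint from $H$. No orbit in $X_{B_{r_0}(z)}$ visits $B_{r'}(z)\setminus B_r(z)$, so $X_{B_r(z)}=X_{B_{r'}(z)}$. Countably many choices of $r_0$ give Theorem \ref{thm:ac}(2).

It follows that $f_z'=0$ almost everywhere on $\{f_z\leq1\}$. Since $f_z(0)=\dimH(X)$ and $X_{B_1(z)}$ is empty, the last assertion of the theorem follows from part (1).\qed

\section{Proof of Theorems \ref{thm:flux}, \ref{thm:escape} and \ref{thm:centres}}\label{sec:flux}

\begin{prop}\label{prop:flux}Let $z$ be typical. For almost every $r$ satisfying (\ref{eq:super}), the flux of $\mu_r$ exists and $g'(r)=-q\,\Phi_{z,r}(\mu_r)$.
\end{prop}

\begin{proof}Fix the data. After discarding a null subset of $J$, we may assume that $g$ is differentiable at $r$, that $\sum_k\Gamma_k(r)<\infty$, and that $r$ is a limit from the right of points of $J$. Fix $\theta>0$, and let $\delta\to0$ and $N\to\infty$ along a sequence with $N\delta\to\theta$. Define $k$ by $\delta_{k+1}<\delta\leq\delta_k$.

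We enlarge the hole at one time after another. For $0\leq i\leq N$, let $\mu^i$ be the measure on loops for the radii $r_j=r+\delta$ when $j<i$, and $r_j=r$ when $j\geq i$. Let $|\mu^i|$ be its total mass, and put $M_i(t)=\mu^i\{d_i\leq r+t\}$. Then
\begin{equation*}|\mu^0|=\lambda(r)^{-N}\|\cW_N(r)\|,\qquad|\mu^N|=\lambda(r)^{-N}\|\cW_N(r+\delta)\|.\end{equation*}
In passing from $\mu^i$ to $\mu^{i+1}$ we delete loops of mass $M_i(\delta)$. The weights of the other loops can only increase, while the total mass can only decrease. So in total variation
\begin{equation}\label{eq:tv}|\mu^{i+1}-\mu^i|\leq2M_i(\delta).\end{equation}

Suppose that $i$ is not extreme, so that we have a configuration of every level up to $k$. By (\ref{eq:rec}), $M_i(t)/t$ is bounded for $t\geq\delta$, uniformly in $i$ and $\delta$. Using (\ref{eq:rec}) in both directions, we then obtain
\begin{equation}\label{eq:cauchy}\Big|\frac{M_i(\delta)}\delta-\frac{M_i(t)}t\Big|\leq\epsilon(t)\qquad\text{for }\delta\leq t\leq\delta_1,\end{equation}
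where $\epsilon(t)$ is a tail of the series $\sum_j(Cj^{-2}+\Gamma_j(r))$ and tends to $0$ with $t$.

If a proportion $y$ of the loops with row word $v$ is deleted, then $Z(v)^q$ is multiplied by $(1-y)^q=1-qy+O(y^2)$. Here $y\leq x(v)$. So (\ref{eq:square}) gives, uniformly over the times which are not extreme,
\begin{equation}\label{eq:step}|\mu^i|-|\mu^{i+1}|=qM_i(\delta)+o(\delta).\end{equation}
By (\ref{eq:tv}) and (\ref{eq:ends}) we may pass to a subsequence along which $|\mu^{\lfloor uN\rfloor}|$ converges, uniformly in $u\in[0,1]$, to a Lipschitz function $W(u)$.

Fix $t>0$ and $0<u<u'<1$. Since $\mu_r$ gives no mass to circles, the indicator of $\{d_i\leq r+t\}$ can be bounded above and below by functions of finitely many letters from position $i$ on, whose $\nu_r$-integrals are arbitrarily close to $\mu_r(B_{r+t}(z))$. Apply (\ref{eq:ld}) and (\ref{eq:crude}) to the part of the loop between $uN$ and $u'N$. This gives
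\begin{equation*}\frac1N\sum_{uN\leq i<u'N}\mu^{\lfloor uN\rfloor}\{d_i\leq r+t\}\longrightarrow(u'-u)\,W(u)\,\mu_r(B_{r+t}(z)).\end{equation*}
By (\ref{eq:tv}), replacing $\mu^{\lfloor uN\rfloor}$ by $\mu^i$ changes the left side by $O(\theta(u'-u)^2)$. Now sum (\ref{eq:step}) over the same range of $i$, use (\ref{eq:cauchy}), pass to the limit, and let $u'\downarrow u$. At every point where $W$ is differentiable we get
\begin{equation*}\Big|W'(u)+q\theta\,W(u)\frac{\mu_r(B_{r+t}(z))}t\Big|\leq\theta\epsilon(t)\qquad\text{for all }t\in(0,\delta_1].\end{equation*}
Let $t\to0$. Provided that $W(0)>0$, we conclude that the flux $\Phi=\Phi_{z,r}(\mu_r)$ exists and that
\begin{equation}\label{eq:ode}W(1)=W(0)e^{-q\theta\Phi}.\end{equation}

We apply this to two sequences, noting that $(\lambda(r+\delta)/\lambda(r))^N\to e^{\theta g'(r)}$. First take $N$ good for $r$. Then $W(0)\geq c$, and $W(1)\leq e^{\theta g'(r)}$ by (\ref{eq:loops}). Next take $r+\delta\in J$ and $N$ good for $r+\delta$. Then $W(1)\geq ce^{\theta g'(r)}$, and $W(1)\leq W(0)\leq1$. By (\ref{eq:ode}), the two choices together give
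\begin{equation*}|g'(r)+q\Phi|\leq\frac{\log(1/c)}\theta.\end{equation*}
The constant $c$ depends only on the data, so we may let $\theta\to\infty$.
\end{proof}

It remains to translate back. For $q=\eta$ we have $\max\{f_z,s\}=g/\log m$, and $\mu_r$ is an ergodic measure of dimension $f_z(r)$. So for almost every $r$ with $f_z(r)>s$,
\begin{equation*}f_z'(r)=-\frac{\eta\,\Phi_{z,r}(\mu_r)}{\log m}=-\frac{\Phi_{z,r}(\mu_r)}{\log n}.\end{equation*}
Integrating this with the help of Proposition \ref{prop:ac} gives (\ref{eq:integral}).

For $q=1$, Lemmas \ref{lem:lambda} and \ref{lem:loops}(4) give $\min\{e_z,\log(\#D/n^s)\}=\log\#D-g$, and $\mu_r$ is an ergodic measure of maximal entropy on the survivor set. So this minimum is absolutely continuous, and $e_z'(r)=\Phi_{z,r}(\mu_r)$ for almost every $r$ with $e_z(r)<\log(\#D/n^s)$.

The case $s=1$ proves Theorems \ref{thm:flux} and \ref{thm:escape}, and the general case proves Theorem \ref{thm:centres}.\qed

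\begin{thebibliography}{99}

\bibitem{BSSS22} B.~B\'ar\'any, K.~Simon, B.~Solomyak and A.~\'Spiewak. Typical absolute continuity for classes of dynamically defined measures. \emph{Adv. Math.}, 399, 2022.

\bibitem{Bed84} T.~Bedford. \emph{Crinkly curves, Markov partitions and dimension}. PhD thesis, University of Warwick, 1984.

\bibitem{Bow74} R.~Bowen. Some systems with unique equilibrium states. \emph{Math. Systems Theory}, 8, 1974/75.

\bibitem{BunYur11} L.~Bunimovich and A.~Yurchenko. Where to place a hole to achieve a maximal escape rate. \emph{Israel J. Math.}, 182, 2011.

\bibitem{Buz05} J.~Buzzi. Subshifts of quasi-finite type. \emph{Invent. Math.}, 159, 2005.

\bibitem{CarTio17} C.~Carminati and G.~Tiozzo. The local H\"older exponent for the dimension of invariant subsets of the circle. \emph{Ergodic Theory Dynam. Systems}, 37, 2017.

\bibitem{CliTho12} V.~Climenhaga and D.~Thompson. Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors. \emph{Israel J. Math.}, 192, 2012.

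\bibitem{DemWri12} M.~Demers and P.~Wright. Behaviour of the escape rate function in hyperbolic dynamical systems. \emph{Nonlinearity}, 25, 2012.

\bibitem{Fal85} K.~Falconer. On the Hausdorff dimensions of distance sets. \emph{Mathematika}, 32, 1985.

\bibitem{Fen11} D.-J.~Feng. Equilibrium states for factor maps between subshifts. \emph{Adv. Math.}, 226, 2011.

\bibitem{FJR15} A.~Ferguson, T.~Jordan and M.~Rams. Dimension of self-affine sets with holes. \emph{Ann. Acad. Sci. Fenn. Math.}, 40, 2015. arXiv:1206.2219.

\bibitem{FerPol12} A.~Ferguson and M.~Pollicott. Escape rates for Gibbs measures. \emph{Ergodic Theory Dynam. Systems}, 32, 2012.

\bibitem{Hen92} D.~Hensley. Continued fraction Cantor sets, Hausdorff dimension, and functional analysis. \emph{J. Number Theory}, 40, 1992.

\bibitem{Hof79} F.~Hofbauer. On intrinsic ergodicity of piecewise monotonic transformations with positive entropy. \emph{Israel J. Math.}, 34, 1979.

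\bibitem{KelLiv09} G.~Keller and C.~Liverani. Rare events, escape rates and quasistationarity: some exact formulae. \emph{J. Stat. Phys.}, 135, 2009.

\bibitem{KenPer96} R.~Kenyon and Y.~Peres. Measures of full dimension on affine-invariant sets. \emph{Ergodic Theory Dynam. Systems}, 16, 1996.

\bibitem{KoiRam19} H.~Koivusalo and M.~Rams. Dimension of generic self-affine sets with holes. arXiv:1711.06900.

\bibitem{KMS26} D.~Kong, C.-Y.~Ma and K.~Simon. Random survivor sets with moving holes in Bedford-McMullen carpets. arXiv:2610.31440.

\bibitem{Mar54} J.~Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions. \emph{Proc. London Math. Soc. (3)}, 4, 1954.

\bibitem{McM84} C.~McMullen. The Hausdorff dimension of general Sierpi\'nski carpets. \emph{Nagoya Math. J.}, 96, 1984.

\bibitem{PerSch00} Y.~Peres and W.~Schlag. Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.}, 102, 2000.

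\bibitem{PolUrb17} M.~Pollicott and M.~Urba\'nski. \emph{Open conformal systems and perturbations of transfer operators}. Lecture Notes in Mathematics 2206. Springer, 2017.

\bibitem{Ste93} E.~Stein. \emph{Harmonic analysis}. Princeton University Press, 1993.

\bibitem{Tsu23} M.~Tsukamoto. New approach to weighted topological entropy and pressure. \emph{Ergodic Theory Dynam. Systems}, 43, 2023.

\bibitem{Urb86} M.~Urba\'nski. On Hausdorff dimension of invariant sets for expanding maps of a circle. \emph{Ergodic Theory Dynam. Systems}, 6, 1986.

\bibitem{Urb87} M.~Urba\'nski. Invariant subsets of expanding mappings of the circle. \emph{Ergodic Theory Dynam. Systems}, 7, 1987.

\end{thebibliography}

\end{document}
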